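\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\UU}{\mathbb U}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\Spaces}{\mathit{Spaces}}
\newcommand{\Dia}{\mathit{Dia}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
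\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title{Homotopy Colimits without Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a category with weak equivalences whose colimit functors
can be derived presents a cocomplete $\infty$-category. No
cofibrations, enrichment, or model approximation are assumed. If limits
of towers can be derived as well, then derived colimits agree with
$\infty$-categorical colimits over every category with finite sets of
morphisms, and in particular over simplex categories. We also construct
a category with all derived limits and colimits in which this agreement
fails over an indexing category with two objects.
\end{abstract}

\maketitle

\section{Introduction}

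Let $\C$ be a category with all small limits and colimits, and let $W$
be a class of morphisms in $\C$, called weak equivalences. We always
assume that $W$ is saturated: it consists of all the morphisms that
become invertible in $\Ho(\C)=\C[W^{-1}]$. What is the homotopy colimit
of a diagram $F:I\ra\C$? There are two answers. The classical one is
the value at $F$ of the left derived functor of $\colim_I$. The other
is the colimit of $F$ in the $\infty$-category $L\C$ obtained by
inverting $W$. The first involves only ordinary categories. The second
is a statement about mapping spaces, and it explains why homotopy
colimits have the properties one expects. How much of the second answer
is contained in the first?

Chach\'olski and Scherer propose in~\cite{CS} that derived colimits and
limits should be the primitive notions of homotopy theory, and that the
action of spaces and the mapping spaces should be deduced from them.
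Their candidate for the action is
\[
\mathbf K\otimes_l X:=\hocolim_{\mathbf K}cX,
\]
where $\mathbf K$ is the simplex category of a simplicial set $K$ and
$cX$ is the constant diagram. They prove that it is homotopy invariant
and has a right adjoint $\map(X,-)$, provided that $\C$ can be
approximated by a model category in the sense of~\cite{CSmem}.

All the results of this kind that we know of use some additional
structure. Dwyer and Kan~\cite{DK} and Hovey~\cite{Hovey} work in model
categories. Szumi{\l}o~\cite{Sz} and
Cisinski~\cite[Chapter~7]{CiBook} identify colimits in $L\C$ by means of
a class of cofibrations. Shulman~\cite{Sh} starts from an enrichment.
Rodr\'iguez Gonz\'alez~\cite{RG} assumes that coproducts preserve weak
equivalences and that a cofinality theorem holds. In the work of
Heller~\cite{Heller} and Cisinski~\cite{CiDer} on derivators, the
pointwise formula for homotopy Kan extensions is an axiom.

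Here we assume only that the derived functors exist, in the sense used
in~\cite{CS} and by Dwyer, Hirschhorn, Kan, and Smith~\cite{DHKS}:

\begin{definition}\label{def repl}
A \emph{left replacement} for a functor $\Phi$ between categories with
weak equivalences is an endofunctor $Q$ of its source, together with a
natural weak equivalence $q:Q\ra\id$, such that $\Phi Q$ preserves weak
equivalences and $\Phi(q_{QX})$ is a weak equivalence for every $X$.
\emph{Right replacements} are defined dually.
\end{definition}

If $Q$ is a left replacement for $\colim_I:\Fun(I,\C)\ra\C$, we write
$\hocolim_IF$ for $\colim_IQF$. No compatibility is required between
the replacements for different indexing categories.

\begin{thmA}
Assume that $\colim_P$ has a left replacement for every small poset
$P$. Then $L\C$ is cocomplete, and $\hocolim_PF$ is the colimit in
$L\C$ of every diagram $F:P\ra\C$ indexed by a small poset. If
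$\Ho(\C)$ is locally small, then so is $L\C$.
\end{thmA}

Thus derived colimits alone do produce an action of spaces and mapping
spaces. Simplex categories are not posets, however. To reach them we
use one derived \emph{limit}. Say that a small category $I$ is
\emph{hom-finite} if all the sets $I(i,j)$ are finite.

\begin{thmB}
Assume in addition that the limit functor for towers
$Y_0\la Y_1\la\cdots$ has a right replacement. Then, for every
hom-finite category $I$, the functor
\[
\rho_I:L\Fun(I,\C)\ra\Fun(I,L\C)
\]
is an equivalence. In particular $\hocolim_I$ and $\holim_I$, whenever
they are given by replacements, are the colimit and the limit in $L\C$.
\end{thmB}

As an application, the main theorem of~\cite{CS} holds in every category
that can be left and right localized, with no model approximation
(Corollary~\ref{cor action}). One might expect that the finiteness
assumption can be removed. It cannot.

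\begin{thmC}
There is a category with weak equivalences $(\C,W)$ such that, for
every small category $I$, the functor $\colim_I$ has a left
replacement, $\lim_I$ has a right replacement, and $\Ho(\Fun(I,\C))$ is
locally small, and yet:
\begin{enumerate}
\item $\rho_I$ is an equivalence only if $I$ is hom-finite;
\item there are an object $X$ and a weak equivalence of small categories
$J\ra I$, where $I$ has two objects, such that $\hocolim_JcX$ and
$\hocolim_IcX$ are not isomorphic in $\Ho(\C)$. The object
$\hocolim_IcX$ is not the colimit of $cX$ in $L\C$.
\end{enumerate}
\end{thmC}

So the proposal of~\cite{CS} is correct for spaces, while the homotopy
invariance over arbitrary small categories, from which it is deduced
there~\cite[Proposition~7.1]{CS}, is not a consequence of the existence
of derived functors. The obstruction lies in infinite copowers, and it
disappears in the classical situations (Corollary~\ref{cor all}). We do
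not know whether the assumption on towers can be omitted from
Theorem~B.

The paper is organized as follows. Section~\ref{sec notation} collects
notation and the results we quote. Section~\ref{sec posets} contains the
formal properties of derived colimits. In Section~\ref{sec sd} we use
subdivision to make one replacement serve for all subposets of a poset,
and we deduce a local-to-global principle. This is the key step.
Section~\ref{sec spaces} extends derived colimits to diagrams indexed by
spaces, and Theorem~A is proved in Section~\ref{sec colim}. In
Section~\ref{sec copowers} we construct functorial finite copowers as
limits of towers and prove Theorem~B. Section~\ref{sec action} treats
the action of spaces, and Section~\ref{sec exotic} is devoted to
Theorem~C.

\section{Notation and set up}\label{sec notation}

\begin{point}
We fix a universe $\UU$, whose elements are the small sets. Categories
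and $\infty$-categories may be large, and localizations are formed in a
larger universe. $\Spaces$ is the category of small simplicial sets and
$N$ is the nerve. The initial object of $\C$ is $\emptyset$, the
copower of an object $X$ by a set $S$ is $S\cdot X$, and $\ast$ is the
poset with one element. Weak equivalences in $\Fun(I,\C)$ are defined
objectwise. They again form a saturated class.
\end{point}

\begin{point}\label{pt loc}
We write $\gamma:\C\ra L\C$ for the localization, $\map(-,-)$ for
mapping spaces in an $\infty$-category, and $[-,-]$ for morphisms in a
homotopy category. The homotopy category of $L\C$ is $\Ho(\C)$. Functors
out of $\C$ that invert $W$, and natural transformations between such
functors, descend uniquely to $L\C$. In particular, an adjunction in
which both functors preserve weak equivalences induces an adjunction of
localizations.
\end{point}

\begin{point}\label{pt triangle}
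Let $\eta:\id\ra UT$ and $\epsilon:TU\ra\id$ be natural
transformations with $U\epsilon\circ\eta U\simeq\id$. Then
$\epsilon T\circ T\eta$ is idempotent up to homotopy. If it is
invertible, it is therefore the identity, and $T$ is left adjoint to
$U$.
\end{point}

\begin{point}\label{pt def}
In~\cite[2.17]{CS} the condition on $\Phi(q_{QX})$ in
Definition~\ref{def repl} is replaced by the requirement that, in the
homotopy category, $\Phi q:\Phi Q\ra\Phi$ be terminal among
transformations $\alpha:G\ra\Phi$ whose source inverts weak
equivalences. The two conditions are equivalent. Terminality forces
$\Phi(q_{QX})$ to be equal to the isomorphism $\Phi(Qq_X)$. Conversely,
$\alpha_{QX}\circ(Gq_X)^{-1}$ is a lift of $\alpha$, and if
$\Phi(q_{QX})$ is invertible, then a lift is determined on the objects
$QX$, hence everywhere.

Following~\cite[2.18]{CS}, we say that $(\C,W)$ \emph{can be left
localized} if, for every small $I$, the functor $\colim_I$ has a left
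replacement and $\Ho(\Fun(I,\C))$ is locally small. Right localization
is the dual notion.
\end{point}

\begin{point}
Subsets of posets carry the induced order. A \emph{sieve} is a downward
closed subset and a \emph{cosieve} is an upward closed one. The cylinder
$\Cyl(f)$ of a map of posets $f:P_0\ra P_1$ is $P_0\amalg P_1$ with the
additional relations $p_0\le p_1$ whenever $f(p_0)\le p_1$. The
inclusion $P_1\subset\Cyl(f)$ is right adjoint to the evident
retraction.
\end{point}

\begin{point}\label{pt presheaves}
Let $\PP(A)$ be the $\infty$-category of presheaves of spaces on a small
$\infty$-category $A$, and let $y:A\ra\PP(A)$ be the Yoneda embedding.
For a small full subcategory $A\subset\C$, the category $\Spaces/NA$
carries the contravariant model structure. Its cofibrations are the
monomorphisms, its fibrant objects are the right fibrations, and its
acyclic cofibrations with fibrant target are right anodyne. The functor
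$(K\xrightarrow{F}NA)\mapsto\colim_K yF$ identifies its localization
with $\PP(A)$. See \cite[Sections 2.1.4, 2.2, 5.1.1]{HTT} or
\cite[Sections 2.4, 4.1, 7.8]{CiBook}.

Let $LA$ be the localization of $A$ at $W\cap A$. Then $\PP(LA)$ is the
Bousfield localization of $\PP(A)$ at the maps $y(w)$, $w\in W\cap A$.
The map $y(w)$ is represented by $\{0\}\subset\Delta[1]$, placed over
$NA$ by means of $w$. We call the weak equivalences of the corresponding
left Bousfield localization of $\Spaces/NA$ \emph{local equivalences}.
Thus $\PP(LA)$ is obtained from $\Spaces/NA$ by inverting the local
equivalences.
\end{point}

\begin{point}\label{pt last}
The functor from the simplex category of $N\C$ to $\C$ which sends
$F:[n]\ra\C$ to $F(n)$ is a localization of $\infty$-categories. This is
a theorem of Joyal, see~\cite{St} or~\cite[Section~7.3]{CiBook}.
\end{point}

\begin{point}\label{pt monadic}
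Let $U:\D\ra\mathcal B$ and $U':\D'\ra\mathcal B$ be conservative,
colimit preserving functors between cocomplete $\infty$-categories, with
left adjoints $T$ and $T'$. Let $\rho:\D\ra\D'$ be a functor with
$U'\rho\simeq U$. If the induced transformation $T'\ra\rho T$ is an
equivalence, then so is $\rho$ \cite[Corollary~4.7.3.16]{HA}.
\end{point}

\section{Diagrams indexed by posets}\label{sec posets}

We begin with what follows formally from Definition~\ref{def repl}. The
first lemma is a form of the derived adjunction theorem, compare
\cite{DHKS} and~\cite[Section~7.5]{CiBook}.

\begin{lemma}\label{lem adj}
If $\colim_I$ has a left replacement $Q$, then $\hocolim_I$ induces a
left adjoint to $c:L\C\ra L\Fun(I,\C)$. The unit is
$F\la QF\ra c\colim_IQF$. The adjoint of a cocone $F\ra cY$ in $\C$ is
the composition $\colim_IQF\ra\colim_IF\ra Y$.
\end{lemma}

\begin{proof}
Take $\colim_IQcY\ra\colim_IcY\ra Y$ as the counit. The two triangle
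compositions are $q_{cY}\circ q_{cY}^{-1}$ and
$\colim_I(q_{QF})\circ\colim_I(Qq_F)^{-1}$. The first is the identity
and the second is invertible, so~\ref{pt triangle} applies.
\end{proof}

From now on, until the end of Section~\ref{sec action}, \emph{we assume
that $\colim_P$ has a left replacement for every small poset $P$.} We
choose one for each $P$ and denote all of them by $Q$.

Let $\Dia$ be the category of pairs $(P,F)$, where $P$ is a small poset
and $F:P\ra\C$ is a functor. A morphism $(P,F)\ra(P',F')$ consists of a
map $f:P\ra P'$ and a natural transformation $\phi:F\ra f^*F'$. This is
the cartesian fibration over the category of posets classified by
$P\mapsto\Fun(P,\C)$. It maps to the cartesian fibration $\Dia'$
classified by $P\mapsto L\Fun(P,\C)$, whose fiber over $\ast$ is $L\C$.
As $\ast$ is terminal, the space of maps from $(P,F)$ to $(\ast,Y)$ in
$\Dia'$ is the space $\map(F,cY)$ of $L\Fun(P,\C)$. By
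Lemma~\ref{lem adj}, the inclusion $L\C\subset\Dia'$ therefore has a
left adjoint. We obtain a functor
\[
H:\Dia\ra L\C,\qquad H(P,F)=\gamma\hocolim_PF,
\]
which restricts to $\gamma$ over $\ast$. Under the bijections
$[H(P,F),Y]\cong[F,cY]$, a morphism $(f,\phi)$ acts by
$\alpha\mapsto f^*\alpha\circ\phi$.

A morphism of $\Dia$ is an \emph{$H$-equivalence} if $H$ inverts it.
Given $F:P'\ra\C$, a map of posets $f:P\ra P'$ is an
\emph{$F$-equivalence} if $(P,f^*F)\ra(P',F)$ is an $H$-equivalence. We
often denote restrictions of $F$ by $F$ as well.

\begin{lemma}\label{lem elementary}
The following morphisms are $H$-equivalences:
\begin{enumerate}
\item $(P,F)\ra(P,F')$, for a weak equivalence $F\ra F'$;
\item $(P,QF)\ra(\ast,\colim_PQF)$;
\item $(P,f^*F)\ra(P',F)$, for a right adjoint $f:P\ra P'$;
\item $(U,F)\ra(P,F)$, for a cosieve $U\subset P$ outside of which $F$
has the value $\emptyset$.
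\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) are the two conditions of
Definition~\ref{def repl}. If $g$ is left adjoint to $f$, then $f^*$ is
left adjoint to $g^*$, and the unit is the identity on constant
diagrams. By~\ref{pt loc}, $f^*:[F,cY]\ra[f^*F,cY]$ is a bijection. This
proves~(3). For~(4), use in the same way that extension by $\emptyset$
is left adjoint to restriction to $U$.
\end{proof}

The inclusion of a greatest element $t$ of $P$ is a right adjoint, so
$(P,F)\ra(\ast,F(t))$ is an $H$-equivalence. If $P$ has a least element,
then $P\ra\ast$ is a right adjoint. The retraction of a cylinder is an
$F$-equivalence for every $F$, since its section is a right adjoint.

\section{Subdivision}\label{sec sd}

The restriction of $QF$ to a subposet need not compute any homotopy
colimit. How can one then assemble the homotopy colimits over the
subposets of $P$ into a diagram in $\C$? By
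Lemma~\ref{lem elementary}(4), a single replacement deals with all
cosieves at once. Subdivision turns every subposet into a cosieve.

Let $\sd P$ be the set of non-empty finite chains of $P$, ordered by
\emph{reverse} inclusion, and let $m:\sd P\ra P$ send a chain to its
least element. For $A\subset P$, the subset $\sd A\subset\sd P$ is a
cosieve. Given $G:A\ra\C$, let $\widetilde G:\sd P\ra\C$ be the extension
of $Gm$ by $\emptyset$, and set:
\[
M(A,G):=\colim_{\sd P}Q\widetilde G .
\]
This is a functor with values in $\C$. Its source is the subcategory of
$\Dia$ formed by such pairs $(A,G)$ and by the morphisms whose underlying
map is an inclusion of subsets of $P$. There is a natural morphism
$M(A,G)\ra\colim_AG$. We define a diagram $\widehat G:A\ra\C$ over $G$
by:
\[
\widehat G(a):=M(A_{\le a},G)\ra\colim_{A_{\le a}}G=G(a).
\]

We need one more construction. For $F:P\ra\C$ and $\sigma\in\sd P$,
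define $F_\sigma:\sd P\ra\C$ by:
\[
F_\sigma(\tau):=
\begin{cases}
F(m(\sigma\cup\tau))&\text{if $\sigma\cup\tau$ is a chain,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
This is functorial in $\sigma$ too, and there are natural morphisms
$Fm\la F_\sigma\ra cF(m\sigma)$.

\begin{lemma}\label{lem star}
The morphisms $\colim_{\sd P}QF_\sigma\ra F(m\sigma)$ and
$\widehat G\ra G$ are weak equivalences.
\end{lemma}

\begin{proof}
Let $U\subset\sd P$ be the cosieve of those $\tau$ for which
$\sigma\cup\tau$ is a chain. The map $r:U\ra(\sd P)_{\le\sigma}$,
$r(\tau)=\sigma\cup\tau$, is right adjoint to the inclusion, and
$F_\sigma=r^*(Fm)$ on $U$. By Lemma~\ref{lem elementary} we have
$H$-equivalences:
\[
(\sd P,F_\sigma)\la(U,F_\sigma)\ra\big((\sd P)_{\le\sigma},Fm\big)
\ra\big(\ast,F(m\sigma)\big).
\]
As $W$ is saturated, this proves the first statement. Apply the same
argument to the poset $A_{\le a}$ and the chain $\sigma=\{a\}$, for
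which $G_\sigma=Gm$. It shows that $(\sd(A_{\le a}),Gm)\ra(\ast,G(a))$
is an $H$-equivalence. The second statement now follows from
Lemma~\ref{lem elementary}(4).
\end{proof}

\begin{proposition}\label{prop sd}
For every $F:P\ra\C$, the map $m:\sd P\ra P$ is an $F$-equivalence.
Consequently $\gamma M(A,G)$ is naturally equivalent to $H(A,G)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem elementary}(1) we may assume that $F$ is in the image
of $Q$. Consider the morphisms:
\[
(\sd P,\widehat Fm)\xrightarrow{\ \alpha\ }(P,\widehat F)
\xrightarrow{\ \beta\ }\big(\ast,M(P,F)\big)
\xrightarrow{\ \delta\ }(\ast,\colim_PF).
\]
Since $\widehat F\ra F$ is a weak equivalence, we have to show that
$\alpha$ is an $H$-equivalence. It is enough to prove this for
$\delta\beta$ and for $\beta\alpha$. The first of these is the
composition of the $H$-equivalences
$(P,\widehat F)\ra(P,F)\ra(\ast,\colim_PF)$.

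For the second, note that $F_\sigma$ agrees with $Fm$ on
$\sd(P_{\le m\sigma})$. This gives the first of the following morphisms,
all of which are natural in $\sigma\in\sd P$:
\[
\widehat F(m\sigma)\ra\colim_{\sd P}QF_\sigma\la(QF_\sigma)(\sigma)
\ra\big(Q(Fm)\big)(\sigma).
\]
They commute with the morphisms from these four objects to $F(m\sigma)$.
Those are weak equivalences, by Lemma~\ref{lem star} and because
$F_\sigma(\sigma)=F(m\sigma)$. They also commute with the morphisms to
$M(P,F)=\colim_{\sd P}Q(Fm)$. Thus $\beta\alpha$ is connected, by weak
equivalences of diagrams over $M(P,F)$, to the cocone
$(\sd P,Q(Fm))\ra(\ast,M(P,F))$. This cocone is an $H$-equivalence by
Lemma~\ref{lem elementary}(2).

The last statement follows by applying $H$ to
$(\sd P,\widetilde G)\la(\sd A,Gm)\ra(A,G)$.
\end{proof}

We can now show that being an $F$-equivalence is a local property.

\begin{proposition}\label{prop local}
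Let $f:P_0\ra P_1$ and $u:P_1\ra J$ be maps of posets and let
$F:P_1\ra\C$ be a functor. Set $P_1^j=u^{-1}(J_{\le j})$ and
$P_0^j=f^{-1}(P_1^j)$. If $P_0^j\ra P_1^j$ is an $F$-equivalence for
every $j\in J$, then so is $f$.
\end{proposition}

\begin{proof}
Replacing $P_1$ by $\Cyl(f)$ replaces $P_1^j$ by the cylinder of
$P_0^j\ra P_1^j$. We may therefore assume that $f$ is the inclusion of a
subposet. Set $F_1=QF$ and $F_0=Q(F_1|_{P_0})$, so that there is a
morphism $(P_0,F_0)\ra(P_1,F_1)$. We use the functor $M$ for the ambient
poset $P_1$. For $e=0,1$ define $G_e:J\ra\C$ by $G_e(j)=M(P_e^j,F_e)$.
The inclusions $(P_e)_{\le p}\subset P_e^{u(p)}$ yield a commutative
diagram in $\Dia$:
\[
\xymatrix{
(P_0,\widehat F_0)\ar[r]\ar[d]&(J,G_0)\ar[r]\ar[d]&
(\ast,\colim_{P_0}F_0)\ar[d]\\
(P_1,\widehat F_1)\ar[r]&(J,G_1)\ar[r]&(\ast,\colim_{P_1}F_1)}
\]
Each horizontal composition factors through $(P_e,F_e)$, and is an
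$H$-equivalence by Lemmas~\ref{lem star} and~\ref{lem elementary}. After
applying $H$, the left vertical morphism is therefore a retract of the
middle one in $\Ho(\C)$. By the assumption and
Proposition~\ref{prop sd}, $G_0\ra G_1$ is a weak equivalence. Hence the
left vertical morphism is an $H$-equivalence, and $f$ is an
$F$-equivalence.
\end{proof}

\begin{corollary}\label{cor glue}
Let $F:P\ra\C$ be a functor.
\begin{enumerate}
\item If $P$ is the union of two sieves $A$ and $B$, and
$A\cap B\subset A$ is an $F$-equivalence, then so is $B\subset P$.
\item If $P$ is the union of a well ordered increasing family of sieves
$P^j$, and each $P^0\subset P^j$ is an $F$-equivalence, then so is
$P^0\subset P$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $J=\{a>0<b\}$ and let $u$ send $A\cap B$, $A\setminus B$,
and $B\setminus A$ to $0$, $a$, and $b$. For (2), let $u(p)$ be the least
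$j$ with $p\in P^j$.
\end{proof}

\section{Diagrams indexed by spaces}\label{sec spaces}

Lemma~\ref{lem elementary} and Proposition~\ref{prop local} are versions
with coefficients of Grothendieck's axioms for a basic localizer. That
such axioms force homotopy invariance is the idea behind Cisinski's
theorem on the minimal basic localizer~\cite{CiMin} and its extension to
diagrams by H\"ormann~\cite{Hor}. We need an argument of this type that
uses posets only.

For a space $K$, let $\Theta K$ be the set of pairs $(S,x)$, where
$S\subset\NN$ is finite and non-empty and $x:NS\ra K$ is a simplex. Set
$(S,x)\le(S',x')$ if $S\subset S'$ and $x'$ restricts to $x$. This is the
face poset of Segal's unravelling of $K$~\cite{Segal}. The functor
$\Theta$ turns monomorphisms into inclusions of sieves, and on underlying
sets it preserves colimits. The elements below $(S,x)$ correspond
bijectively to the non-empty subsets of $S$.

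A map $F:K\ra N\C$ gives a functor $\Theta K\ra\C$,
$(S,x)\mapsto F(x(\max S))$, which we also denote by $F$. Define:
\[
h:\Spaces/N\C\ra L\C,\qquad h(K,F):=H(\Theta K,F).
\]
A map inverted by $h$ is an \emph{$h$-equivalence}. The functor $h$
extends $H$ in the following sense.

\begin{lemma}\label{lem theta}
For every poset $P$ and every $F:P\ra\C$, the map $\Theta NP\ra P$,
$(S,x)\mapsto x(\max S)$, is an $F$-equivalence.
\end{lemma}

\begin{proof}
The preimage of $P_{\le p}$ is $\Theta N(P_{\le p})$. By
Proposition~\ref{prop local} we may assume that $P$ has a greatest
element $t$. Let $A_n$ be the sieve of those $(S,x)$ for which
$S\subset[0,n]$, and $x(n)=t$ if $n\in S$. Let $B_n\subset A_n$ be
defined by $n\in S$. The inclusion $B_n\subset A_n$ is right adjoint to
the map that adds $n$ to $S$. As $B_n$ has a least element, the maps
$B_n\ra\{t\}\ra P$ are right adjoints too. Hence $A_n\ra P$ is an
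$F$-equivalence for every $n$. The $A_n$ increase and exhaust
$\Theta NP$, so Corollary~\ref{cor glue}(2) completes the proof.
\end{proof}

\begin{lemma}\label{lem saturated}
The monomorphisms of $\Spaces/N\C$ which are $h$-equivalences are closed
under retracts, transfinite compositions, and push-outs.
\end{lemma}

\begin{proof}
The case of retracts is clear. That of transfinite compositions follows
by induction from Corollary~\ref{cor glue}(2).

Let $A\subset B$ be an $h$-equivalence, let $g:A\ra X$ be a map over
$N\C$, and let $F:Y=X\cup_AB\ra N\C$ be the push-out. Let $Z$ be the
poset obtained by gluing $\Cyl(\Theta g)$ and $\Theta B$ along their
common sieve $\Theta A$, and let $\pi:Z\ra\Theta Y$ be the projection.
The inclusions $\Theta X\subset\Cyl(\Theta g)\subset Z$ are
$F$-equivalences, the second one by Corollary~\ref{cor glue}(1). It
remains to prove the same for $\pi$. By Proposition~\ref{prop local} it
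suffices to consider $\pi^{-1}(E)\ra E$, where $E=(\Theta Y)_{\le v}$
for some $v\in\Theta Y$.

Set $E'=E\cap\Theta X$ and let $Z'$ be the cylinder of
$(\Theta g)^{-1}(E')\ra E'$. If $v\in\Theta X$, then $\pi^{-1}(E)\ra E$
is the retraction of $Z'$, and we are done. Otherwise $v$ has a unique
lift $v'\in\Theta B$, and $\pi$ maps $D=(\Theta B)_{\le v'}$
isomorphically onto $E$. Since $\pi$ is injective on
$\Theta B\setminus\Theta A$, the poset $\pi^{-1}(E)$ is the union of the
sieves $Z'$ and $D$. The composition $D\cap Z'\subset Z'\ra E'$ is an
isomorphism, so $D\cap Z'\subset Z'$ is an $F$-equivalence. By
Corollary~\ref{cor glue}(1) so is $D\subset\pi^{-1}(E)$, and therefore
so is $\pi^{-1}(E)\ra E$.
\end{proof}

\begin{proposition}\label{prop invariance}
For every small full subcategory $A\subset\C$, the local equivalences
of $\Spaces/NA$ \textup{(\ref{pt presheaves})} are $h$-equivalences.
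\end{proposition}

\begin{proof}
We first treat right anodyne maps. For a proper subset $T\subset[n]$
containing $0$, let $\partial_T\subset\Delta[n]$ be the union of the
faces opposite to the vertices in $T$. We claim that this inclusion is
an $h$-equivalence for every $F:\Delta[n]\ra N\C$. If $T=\{0\}$, then
$h$ sends both sides to $F(n)$ by Lemma~\ref{lem theta}. Otherwise choose
$i\in T$ with $i>0$ and set $T'=T\setminus\{i\}$. The inclusion
$\partial_{T'}\subset\partial_T$ is a push-out of an inclusion of the
same type in the $i$-th face. The claim follows by induction on $n$ and
on the size of $T$, using Lemma~\ref{lem saturated} and the two out of
three property. It covers the $k$-th horn for $0<k\le n$. Thus all right
anodyne maps are $h$-equivalences. By Ken Brown's lemma, so are the
contravariant equivalences between right fibrations.

Next let $w:a\ra b$ be in $W$, and place $K\times\Delta[1]$ over $N\C$
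by means of $w$. We claim that $K\times\{0\}\subset K\times\Delta[1]$ is
an $h$-equivalence. The diagram on $\Theta(K\times\Delta[1])$ maps to
$cb$ by a weak equivalence, so we may assume that $w$ is an identity. In
that case the projection onto $K$ is a map over $N\C$. It is an
$h$-equivalence, since its section $K\times\{1\}$ is right anodyne. This
proves the claim. Applying it to $\partial\Delta[n]$ and $\Delta[n]$, we
find that the inclusions
\[
\partial\Delta[n]\times\Delta[1]\cup\Delta[n]\times\{0\}
\subset\Delta[n]\times\Delta[1]
\]
over $w$ are $h$-equivalences.

Apply the small object argument in $\Spaces/NA$ to these inclusions, for
$w\in W\cap A$, and to the right horns. It provides a natural map from
any object to a local right fibration, and this map is both a local
equivalence and an $h$-equivalence. A local equivalence between local
right fibrations is a contravariant equivalence. The proposition
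follows.
\end{proof}

\section{Colimits in the localization}\label{sec colim}

By Proposition~\ref{prop invariance}, derived colimits define a
retraction of the free cocompletion of $L\C$ onto $L\C$. This retraction
gives them their universal property.

\begin{proposition}\label{prop colim}
For every small poset $P$ and every $F:P\ra\C$, the functor $\gamma$
sends the cocone $QF\ra c\colim_PQF$ to a colimit cocone of $L\C$.
\end{proposition}

\begin{proof}
Let $A$ run through the small full subcategories of $\C$. Then
$L\C=\colim_ALA$. Set $\E=\colim_A\PP(LA)$, the transition functors being
left Kan extensions. The Yoneda embeddings induce a fully faithful
functor $y:L\C\ra\E$. Every small family of indices $A$ has an upper
bound, so $\E$ has small colimits and the functors $\PP(LA)\ra\E$
preserve them \cite[Proposition~5.5.7.11]{HTT}. Localizations commute
with filtered colimits. By~\ref{pt presheaves}, the functor
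\[
\Pi:\Spaces/N\C\ra\E,\qquad\Pi(K,F)=\colim_Ky\gamma F,
\]
is therefore the localization at the maps which are local equivalences
over some $A$. Proposition~\ref{prop invariance} provides a functor
$\bar h:\E\ra L\C$ with $\bar h\Pi\simeq h$.

For a simplex $F:\Delta[n]\ra N\C$ we have
$\Pi(\Delta[n],F)\simeq y\gamma F(n)$. We also have
$h(\Delta[n],F)\simeq\gamma F(n)$, by Lemma~\ref{lem theta}. Both
equivalences are natural on the simplex category of $N\C$, since the
cocones $([n],F)\ra(\ast,F(n))$ are. It follows from~\ref{pt last} and
\ref{pt loc} that $\bar hy\simeq\id$.

Now set $G=\gamma QF$ and $Z=\gamma\colim_PQF$, and let $X$ be the
colimit of $yG$ in $\E$. The cocone in the statement corresponds to a
morphism $\eta:X\ra yZ$. This morphism is the image under $\Pi$ of
$NP\subset N(P^{\triangleright})$, where $P^\triangleright$ is $P$ with
a greatest element added, mapped to $\C$ by the cocone. By
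Lemmas~\ref{lem theta} and~\ref{lem elementary}(2), $\bar h(\eta)$ is an
equivalence. For $Y\in L\C$ consider:
\[
\map(Z,Y)\xrightarrow{\ \alpha\ }\map(X,yY)
\xrightarrow{\ \beta\ }\map(\bar hX,\bar hyY)
\xrightarrow{\ \delta\ }\map(\bar hyG,c\bar hyY).
\]
Here $\alpha$ applies $y$ and composes with $\eta$, $\beta$ applies
$\bar h$, and $\delta$ composes with the image of the universal cocone.
The map $\beta\alpha$ is an equivalence because $\bar hy\simeq\id$ and
$\bar h(\eta)$ is invertible. The map $\delta\beta$ is the composition
\[
\map(X,yY)\simeq\map(yG,cyY)\ra\map(\bar hyG,c\bar hyY),
\]
which is an equivalence because $\bar h$ is fully faithful on the image
of $y$. Hence $\alpha$ is an equivalence. As
$\map(X,yY)\simeq\map(G,cY)$, this is the required universal property.
\end{proof}

\begin{corollary}\label{cor cocomplete}
\hspace{1mm}
\begin{enumerate}
\item Every morphism of $\Ho(\C)$ is isomorphic, as an arrow, to the
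image of a morphism of $\C$.
\item $L\C$ is cocomplete. A functor out of $L\C$ preserves small
colimits if it sends the cocones of Proposition~\ref{prop colim} to
colimit cocones.
\end{enumerate}
\end{corollary}

\begin{proof}
A morphism $X\ra Y$ of $\Ho(\C)$ is represented by a zigzag
\[
X=X_0\ra X_1\xleftarrow{\sim}X_2\ra\cdots\xleftarrow{\sim}X_{2n}\ra
X_{2n+1}=Y .
\]
This is a diagram $F$ on a poset $P$ whose nerve is a subdivided
interval. In any $\infty$-category in which the backward arrows are
invertible, a cocone on such a diagram amounts to a morphism out of $Y$.
Hence $(QF)(0)\ra\colim_PQF$ is isomorphic in $\Ho(\C)$ to the given
morphism. This proves (1).

Given a span in $L\C$, represent its two legs by zigzags and glue them at
$X_0$. The cocones on the resulting diagram are the cocones on the span,
and this remains so after applying any functor. Thus push-outs are
instances of Proposition~\ref{prop colim}. So are coproducts, since a set
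is a discrete poset. Statement (2) follows, because all small colimits
are built from these \cite[Section~4.4.2]{HTT}.
\end{proof}

The next lemma completes the proof of Theorem~A.

\begin{lemma}
An $\infty$-category with finite colimits is locally small if its
homotopy category is.
\end{lemma}

\begin{proof}
Let $f:X\ra Y$ be a morphism, and set $B=\map(X,Y)$ and $E=\map(Y,Y)$.
For a finite complex $K$, the set of free homotopy classes
$[K,B]=[K\otimes X,Y]$ is small, and likewise for $E$. The group
$\pi_1(E,\id)$ is abelian, so it embeds in $[S^1,E]$ and is small. The set
of double cosets
$\pi_1(E,\id)\backslash\pi_1(B,f)/\pi_1(E,\id)$ embeds in
$\pi_0(E\times_BE)=[Y\amalg_XY,Y]$. Hence $\pi_1(B,f)$ is small. Finally,
the set of orbits of this group on $\pi_n(B,f)$ embeds in $[S^n,B]$, so
$\pi_n(B,f)$ is small.
\end{proof}

\section{Copowers}\label{sec copowers}

The free diagram on an object $X$ placed at $i\in I$ is
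$I(i,-)\cdot X$. To derive it one needs a model for the homotopy
coproduct of $S$ copies of $X$ which is functorial in the set $S$. A left
replacement for $\colim_S$ does not provide one, since it may treat the
copies of $X$ differently.

\begin{definition}\label{def copower}
Let $\mathcal S$ be a class of small sets. We say that $\C$ has
\emph{functorial $\mathcal S$-copowers} if there are functors
$(S,X)\mapsto S\odot X$ and $(S,X)\mapsto E(S,X)$ from
$\mathit{Sets}\times\C$ to $\C$, and natural transformations
\[
S\odot X\ra E(S,X)\xleftarrow{\sim}S\cdot X,
\]
such that:
\begin{enumerate}
\item the first one is a weak equivalence when $S$ has one element;
\item for $S\in\mathcal S$, the morphisms $\{s\}\odot X\ra S\odot X$,
$s\in S$, exhibit $S\odot X$ as a coproduct in $L\C$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop rect}
If $\C$ has functorial $\mathcal S$-copowers and all the sets $I(i,j)$
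belong to $\mathcal S$, then $\rho_I:L\Fun(I,\C)\ra\Fun(I,L\C)$ is an
equivalence.
\end{proposition}

\begin{proof}
Set $\D=L\Fun(I,\C)$. Applied objectwise, the replacements of $\C$ give
left replacements for colimits over posets in $\Fun(I,\C)$. By
Corollary~\ref{cor cocomplete}(2), $\D$ is cocomplete and the
evaluations $\ev_i:\D\ra L\C$ preserve colimits. By
Corollary~\ref{cor cocomplete}(1) and saturation, they are jointly
conservative.

Fix $i$ and set $T_iX=I(i,-)\odot X$. By Definition~\ref{def copower},
$T_i$ preserves weak equivalences, and the natural morphism
\[
\eta:X\simeq\{\id_i\}\odot X\ra\ev_iT_iX
\]
of $L\C$ exhibits $\rho_IT_iX$ as the free object of $\Fun(I,L\C)$ on
$X$ at $i$. For $F:I\ra\C$, the zigzag
\[
I(i,-)\odot F(i)\ra E\big(I(i,-),F(i)\big)\xleftarrow{\sim}
I(i,-)\cdot F(i)\ra F
\]
defines, by~\ref{pt loc}, a transformation $\epsilon:T_i\ev_i\ra\id$ of
endofunctors of $\D$. Naturality with respect to
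$\{\id_i\}\subset I(i,i)$ gives $\ev_i\epsilon\circ\eta\ev_i\simeq\id$.
It follows that the endomorphism $e=\epsilon T_i\circ T_i\eta$ of $T_iX$
satisfies $\ev_i(e)\circ\eta\simeq\eta$. As $\rho_IT_iX$ is free,
$\rho_I(e)$ is the identity, and so $e$ is invertible.
By~\ref{pt triangle}, $T_i$ is left adjoint to $\ev_i$.

The functor $(\ev_i)_i:\D\ra\prod_iL\C$ thus has the left adjoint
$(X_i)_i\mapsto\coprod_iT_iX_i$. Since $\rho_I$ preserves coproducts, it
sends this object to the free diagram on $(X_i)_i$. We conclude
by~\ref{pt monadic}.
\end{proof}

\begin{corollary}\label{cor all}
Assume that there are a functor $R:\C\ra\C$ and a natural weak
equivalence $R\ra\id$ such that $\hocolim_ScRX\ra S\cdot RX$ is a weak
equivalence for every small set $S$ and every $X$. Then $\rho_I$ is an
equivalence for every small category $I$.
\end{corollary}

\begin{proof}
Take $S\odot X=S\cdot RX$ and $E(S,X)=S\cdot X$.
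\end{proof}

The assumption holds whenever one functor $R$, applied objectwise, is a
left replacement for all coproducts. This is the case for a functorial
cofibrant replacement in a model category, and for the replacement it
induces through a left model approximation. In general there is no such
$R$. For finite sets, however, we can approach one by an infinite tower.

\begin{proposition}\label{prop finite}
If the limit functor for towers has a right replacement, then $\C$ has
functorial copowers for the class of finite sets.
\end{proposition}

\begin{proof}
Let $R$ be this right replacement and set $\holim Y=\lim RY$ for a tower
$Y$. The natural zigzags $\holim Y\ra(RY)_n\xleftarrow{\sim}Y_n$ define
projections in $\Ho(\C)$. We first prove:

\smallskip\noindent
$(*)$ \emph{Suppose that, for $n\ge k$, the morphism $Y_{n+1}\ra Y_n$
factors through an object $G_n$, and that the compositions
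$G_{n+1}\ra Y_{n+1}\ra G_n$ are weak equivalences. Then
$\holim Y\ra Y_{k+1}\ra G_k$ is an isomorphism in $\Ho(\C)$.}
\smallskip

By the dual of Lemma~\ref{lem adj}, $[A,\holim Y]\cong[cA,Y]$ for
$A\in\C$. Every injective monotone map $\NN^{op}\ra\NN^{op}$ is a left
adjoint, and so is $\NN^{op}\ra\ast$. By the argument of
Lemma~\ref{lem elementary}(3), restriction along these maps induces
bijections on the sets $[cA,-]$. Let $Z$ be the tower
$G_k\la Y_{k+1}\la G_{k+1}\la\cdots$. Since $G\ra cG_k$ is a weak
equivalence, we obtain bijections
\[
[cA,Y]\cong[cA,(Y_n)_{n>k}]\cong[cA,Z]\cong[cA,G]\cong[A,G_k],
\]
the last one given by evaluation. This proves $(*)$.

For $1\le s\le k$, let $Q_{k,s}X$ be the value at $s$ of $QcX$, where $Q$
is the left replacement for the discrete poset $\{1,\dots,k\}$. Each
$Q_{k,s}$ is an endofunctor of $\C$ with a natural weak equivalence to
the identity. Let $Q^{(n)}$ be the composition, in some order, of the
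finitely many $Q_{k,s}$ with $k\le n$. Define a tower of weak
equivalences, functorial in $X$, by $X_0=X$ and $X_{n+1}=Q^{(n)}X_n$.
Mapping all factors of $Q^{(n)}$ but one to the identity gives
factorizations:
\[
X_{n+1}\xrightarrow{\sim}Q_{k,s}X_n\xrightarrow{\sim}X_n,
\qquad 1\le s\le k\le n .
\]
Now set:
\[
S\odot X:=\holim(S\cdot X_\bullet),\qquad
E(S,X):=\big(R(S\cdot X_\bullet)\big)_0 .
\]
Condition (1) of Definition~\ref{def copower} follows from $(*)$ with
$k=0$ and $G_n=X_n$.

Let $S=\{1,\dots,k\}$. For $n\ge k$, the morphism
$S\cdot X_{n+1}\ra S\cdot X_n$ factors through
$G_n=\coprod_sQ_{k,s}X_n$. By Proposition~\ref{prop colim}, $\gamma$
preserves this coproduct. Hence $G_{n+1}\ra G_n$ is a weak equivalence,
and $(*)$ gives an isomorphism $S\odot X\cong G_k$ in $\Ho(\C)$. Its
restriction to $\{s\}\odot X$ is the isomorphism
$\{s\}\odot X\ra X_{k+1}\ra Q_{k,s}X_k$ followed by the inclusion of the
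$s$-th summand. This proves condition~(2).
\end{proof}

\begin{proof}[Proof of Theorem~B]
The first statement follows from Propositions~\ref{prop rect}
and~\ref{prop finite}. The equivalence $\rho_I$ commutes with the constant
diagram functors, hence with their adjoints. The second statement thus
follows from Lemma~\ref{lem adj} and its dual.
\end{proof}

\section{The action of spaces}\label{sec action}

A cocomplete $\infty$-category is tensored over spaces, $K\otimes X$
being the colimit of the constant diagram $X$ indexed by $K$
\cite[Section~4.4.4]{HTT}, \cite[Section~4.8.1]{HA}. Passing to homotopy
categories in Theorem~A gives:

\begin{corollary}\label{cor oneside}
If $(\C,W)$ can be left localized, then $\Ho(\C)$ carries a homotopy left
action $\otimes$ of $\Spaces$ in the sense of~\cite[2.15]{CS}, whose
mapping spaces are those of $L\C$. For every poset $P$ there is a
natural isomorphism $NP\otimes X\cong\hocolim_PcX$.\qed
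\end{corollary}

With Theorem~B we recover the formulas of~\cite{CS}.

\begin{corollary}\label{cor action}
Assume that $(\C,W)$ can be left and right localized. Then $L\C$ is
complete, cocomplete, and locally small. There are bijections
\[
[\mathbf K\otimes_lX,Y]\cong[K,\map(X,Y)]\cong[X,\holim_{\mathbf K}cY],
\]
natural in $K\in\Spaces$ and in $X,Y\in\C$. In particular $\otimes_l$ is
homotopy invariant, it is a homotopy left action, and $\map(X,-)$ is
right adjoint to $-\otimes_lX$. Moreover, for every hom-finite $I$ and
every $F:I\ra\C$:
\[
\map(\hocolim_IF,Y)\simeq\holim_{I^{op}}\map(F,Y).
\]
\end{corollary}

\begin{proof}
The first statement is Theorem~A together with its dual. By
Lemma~\ref{lem adj} and its dual, both outer sets in the first formula
are naturally isomorphic to the set $[cX,cY]$ of morphisms in
$\Ho(\Fun(\mathbf K,\C))$. Naturality in $K$ holds because the comparison
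morphisms of \cite[2.19]{CS} are adjoint to the restrictions of the
unit. A simplex category is hom-finite, so by Theorem~B this set is
$[N\mathbf K,\map(X,Y)]$. As $N\mathbf K$ is naturally weakly equivalent
to $K$, we obtain the bijections. They identify $\otimes_l$ with the
action of Corollary~\ref{cor oneside}. The last formula is the universal
property of the colimit.
\end{proof}

\section{An exotic homotopy colimit}\label{sec exotic}

Where should one look for an example as in Theorem~C? By
Corollary~\ref{cor all}, strict infinite copowers must be wrong, and no
replacement of the object may correct them. Ind-objects behave in this
way: a levelwise infinite sum is not the sum in the ind-category. We use
ind-complexes with one fixed indexing poset, so that strict limits and
colimits are levelwise. The replacements are obtained by reindexing, as
in the usual calculation of limits and colimits of
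pro-objects~\cite{Isaksen}.

Let $k$ be a field and let $\mathit{Ch}$ be the category of small
unbounded chain complexes over $k$. Let $\Lambda$ be the large poset of
all finite subsets of $\UU$, ordered by inclusion. A functor
$X:\Lambda\ra\mathit{Ch}$ is \emph{tame} if there is a function $t$ from
$\UU$ to a small set such that $X(\sigma)\ra X(\tau)$ is an isomorphism
whenever $\sigma\subset\tau$ and $t(\sigma)=t(\tau)$. In this section
$\C$ is the category of tame functors.

A small family of tame functors has a common $t$. Hence $\C$ has small
limits and colimits, computed levelwise. Choose a set of representatives
for the fibers of $t$, and let $\Lambda_t\subset\Lambda$ be the small
poset of its finite subsets. For every $\sigma$ there is a unique
$\sigma'\in\Lambda_t$ with $t(\sigma')=t(\sigma)$, and
$X(\sigma)\cong X(\sigma\cup\sigma')\cong X(\sigma')$. It follows that
$\C$ is locally small. It also follows that, for $V\in\mathit{Ch}$, the
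colimit of Hom complexes
\[
\Phi_V(X):=\colim_{\sigma\in\Lambda}\Hom\big(V,X(\sigma)\big)
\]
can be computed over $\Lambda_t$, and so is small.

Let $W$ consist of the morphisms that every $\Phi_V$ sends to a
quasi-isomorphism. This class is saturated. Call $X$ \emph{null} if for
every $\sigma$ there is a $\tau\supset\sigma$ such that
$H_*X(\sigma)\ra H_*X(\tau)$ is zero. Over a field, a chain map is zero on
homology exactly when it is null-homotopic. Hence $X$ is null if and only
if all the $\Phi_V(X)$ are acyclic (for the converse take
$V=X(\sigma)$). Thus $W$ consists of the morphisms with null cone. In
particular \emph{the copowers $S\cdot X$ and the powers $X^S$ preserve
weak equivalences}, for every small set $S$.

We use two standard facts repeatedly. A direct sum total complex of a
non-negatively graded chain complex of acyclic complexes is acyclic. So
is a product total complex of a non-negatively graded cochain complex of
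acyclic complexes.

Fix a small category $I$. Let $B$ be the set of sequences
$b=(i_0,\dots,i_p)$, $p\ge0$, of objects of $I$. Write $b'\le b$ if $b'$
is a subsequence of $b$, and set
$I(b)=I(i_0,i_1)\times\dots\times I(i_{p-1},i_p)$.

\begin{proposition}\label{prop exleft}
The functor $\colim_I:\Fun(I,\C)\ra\C$ has a left replacement.
\end{proposition}

\begin{proof}
For $\sigma\in\Lambda$, let $B_\sigma\subset B$ be the finite set of
sequences with $i_0,\dots,i_p\in\sigma$ and $p\le|\sigma\cap\NN|$. For
$F:I\ra\C$ and $\omega:I^{op}\ra\mathit{Sets}$, define
$\mathrm{Bar}(\omega,F)\in\C$ by letting its value at $\sigma$ be the
total complex, for the bar differential, of:
\[
\bigoplus_{b\in B_\sigma}\big(I(b)\times\omega(i_p)\big)\cdot
F(i_0)(\sigma).
\]
Set $QF(j)=\mathrm{Bar}(I(-,j),F)$, and let $q$ be the augmentation. Then
$\colim_IQF=\mathrm{Bar}(\ast,F)$. The sets $B_\sigma$ are finite and
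exhaust $B$. Therefore $\Phi_V\mathrm{Bar}(\omega,F)$ is the direct sum
total complex of:
\[
\bigoplus_{b\in B}\Phi_V\Big(\big(I(b)\times\omega(i_p)\big)\cdot
F(i_0)\Big).
\]
It follows that $\mathrm{Bar}(\omega,-)$ preserves weak equivalences. For
$\omega=I(-,j)$, the extra degeneracy that appends $j$ to $b$ is given on
each summand by a morphism of $\C$. It thus contracts this complex onto
$\Phi_VF(j)$, and $q$ is a weak equivalence.

In the same way $\Phi_V(\colim_IQQF)$ is the total complex of:
\[
\bigoplus_{b,b'\in B}\Phi_V\Big(\big(I(b)\times I(i_p,i'_0)\times
I(b')\big)\cdot F(i_0)\Big),
\]
where $i'_0$ is the first term of $b'$. The morphism $\colim_I(q_{QF})$
induces the augmentation in the variable $b'$. For fixed $b$ this is a
homotopy equivalence, by the extra degeneracy that puts $i_p$ in front of
$b'$. Filtering by $p$ shows that it is a quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prop exright}
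The functor $\lim_I:\Fun(I,\C)\ra\C$ has a right replacement.
\end{proposition}

\begin{proof}
Since $B$ is small, every function $f:B\ra\Lambda$ is an element of
$\UU$. For $b\in B$ define $\varphi_b:\Lambda\ra\Lambda$ by:
\[
\varphi_b(\sigma)=\sigma\cup\bigcup\{f(b')\mid b'\le b,\
f\in\sigma\text{ is a function }B\ra\Lambda\}.
\]
This is a finite set, and it increases with $b$. The map $\varphi_b$
preserves finite unions. So if $X$ is tame with respect to $t$, then
$X\varphi_b$ is tame with respect to $x\mapsto t(\varphi_b\{x\})$. The
map $\sigma\mapsto(\varphi_b\sigma)_b$ has cofinal image in $\Lambda^B$,
because $f(b)\subset\varphi_b\{f\}$. Using this twice, we see that
$\sigma\mapsto(\varphi_b\varphi_{b'}\sigma)_{b,b'}$ has cofinal image in
$\Lambda^{B\times B}$.

For $\omega:I\ra\mathit{Sets}$, let $\mathrm{Cob}(\omega,F)(\sigma)$ be
the product total complex of:
\[
\prod_{b\in B}F(i_p)(\varphi_b\sigma)^{\omega(i_0)\times I(b)}.
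\]
The differential is the cobar differential, combined with the inclusions
$\varphi_{b'}\sigma\subset\varphi_b\sigma$ for $b'\le b$. Set
$RF(j)=\mathrm{Cob}(I(j,-),F)$, with the coaugmentation $r:F\ra RF$. Then
$\lim_IRF=\mathrm{Cob}(\ast,F)$. Products of vector spaces distribute
over filtered colimits. By cofinality, $\Phi_V\mathrm{Cob}(\omega,F)$ is
therefore the product total complex of:
\[
\prod_{b\in B}\Phi_V\big(F(i_p)^{\omega(i_0)\times I(b)}\big).
\]
Hence $\mathrm{Cob}(\omega,-)$ preserves weak equivalences, and the extra
codegeneracy shows that $r$ is a weak equivalence. By the second
cofinality statement, $\Phi_V(\lim_IRRF)$ is the product total complex
of:
\[
\prod_{b',b\in B}\Phi_V\big(F(i_p)^{I(b')\times I(i',i_0)\times
I(b)}\big),
\]
where $i'$ is the last term of $b'$. The morphism $\lim_I(r_{RF})$
induces the coaugmentation in the variable $b'$. It is a homotopy
equivalence for fixed $b$, and so a quasi-isomorphism.
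\end{proof}

\begin{proposition}\label{prop exsmall}
The category $\Ho(\Fun(I,\C))$ is locally small.
\end{proposition}

\begin{proof}
Let $F:I\ra\C$ be a functor whose values are tame with respect to $t$.
Let $A$ be the small set of sequences
$a=((i_0,\sigma_0),\dots,(i_p,\sigma_p))$ with
$\sigma_0\subset\dots\subset\sigma_p$ in $\Lambda_t$, ordered by the
subsequence relation. Set $V_a=I(i_0,\dots,i_p)\cdot F(i_0)(\sigma_0)$.
Consider the monotone maps $g:A\ra\Lambda$ for which
$\sigma_p\cup\{a\}\subset g(a)$ for all $a$. Each $a$ has finitely many
subsequences, so these maps form a cofinal directed subset of
$\Lambda^A$. For such a $g$, define $F_g:I\ra\C$ by letting $F_g(j)(\tau)$
be the total complex, for the bar differential, of the finite sum:
\[
\bigoplus_{a\,:\,g(a)\subset\tau}I(i_p,j)\cdot V_a .
\]
We have $F_{g'}\subset F_g$ for $g\le g'$, and there are compatible
augmentations $\epsilon_g:F_g\ra F$.

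These augmentations are weak equivalences. Indeed $\Phi_VF_g(j)$ is the
total complex of $\bigoplus_{a\in A}\Hom(V,I(i_p,j)\cdot V_a)$. For
$\sigma\in\Lambda_t$, the subcomplex defined by $\sigma_p\subset\sigma$
contracts onto $\Hom(V,F(j)(\sigma))$, by appending $(j,\sigma)$ to $a$.
It remains to take the colimit over $\Lambda_t$.

For $G:I\ra\C$, the complex of natural maps from $F_g$ to $G$ is the
product total complex of $\prod_a\Hom(V_a,G(i_p)(g(a)))$. Its colimit over
$g$ is the product total complex of $\prod_a\Phi_{V_a}G(i_p)$. Let
$\Psi(G)$ be the zeroth homology of the latter. It is a small set, and
$\Psi$ inverts weak equivalences. The class of the $\epsilon_g$ in
$\Psi(F)$ defines a natural transformation $[F,-]\ra\Psi$. Chain homotopic
maps agree in the homotopy category, so
$(\alpha:F_g\ra G)\mapsto\alpha\epsilon_g^{-1}$ defines a natural
transformation $\Psi\ra[F,-]$. The composition $[F,-]\ra[F,-]$ fixes
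$\id_F$ and is therefore the identity. Thus $[F,G]$ embeds in $\Psi(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Propositions~\ref{prop exleft}, \ref{prop exright},
and~\ref{prop exsmall}, $(\C,W)$ can be left and right localized.

For a vector space $V$, placed in degree $0$, we have
$H_n\Phi_V(Y)=\colim_\sigma\Hom(V,H_nY(\sigma))$, naturally in $V$. Hence
the ind-vector space $H_nY=(H_nY(\sigma))_\sigma$ depends only on the
isomorphism class of $Y$ in $\Ho(\C)$. A constant ind-object of infinite
dimension is not isomorphic to an ind-object with finite dimensional
values, since its identity would factor through one of them.

Let $X\in\C$ be the constant functor with value $k$. By the proof of
Proposition~\ref{prop exleft}, the value of $\hocolim_IcX$ at $\sigma$ is
the part in degrees at most $|\sigma\cap\NN|$ of the unnormalized chain
complex of $NI_\sigma$. Here $I_\sigma$ is the full subcategory of $I$ on
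the objects that belong to $\sigma$. If $I$ is hom-finite, all these
complexes are finite dimensional.

To prove (1), note that the functor $Y\mapsto I(i,-)\cdot Y$ preserves
weak equivalences. By~\ref{pt loc} it induces a left adjoint to
$\ev_i:L\Fun(I,\C)\ra L\C$. If $\rho_I$ is an equivalence, then for
$S=I(i,j)$ the object $S\cdot X$ is the coproduct in $L\C$ of $S$ copies
of $X$. By Theorem~A it is isomorphic to $\hocolim_ScX$, which has finite
dimensional values. Comparing $H_0$ shows that $S$ is finite.

To prove (2), let $I$ have two objects and a countably infinite set of
parallel arrows from the first to the second. Let $J$ be the simplex
category of $NI$, and let $J\ra I$ be the last vertex functor, which is a
weak equivalence. The ind-object $H_1(\hocolim_IcX)$ is isomorphic to the
constant one with the infinite dimensional value $H_1(NI;k)$. As $J$ is
hom-finite, $H_1(\hocolim_JcX)$ has finite dimensional values. The two
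homotopy colimits are therefore not isomorphic. By Theorem~B, the one
over $J$ is $NJ\otimes X\simeq NI\otimes X$, which is the colimit of
$cX:I\ra L\C$. So the one over $I$ is not.
\end{proof}

\end{document}
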